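\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
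\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}

\title[Hartree to Vlasov at positive density: the optimal rate]{From Hartree to Vlasov at positive density: the optimal uniform-in-time rate for interactions with bounded Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small perturbations of Penrose-stable homogeneous states of the Hartree and Vlasov equations are compared for all times, in every dimension $d\ge2$. Up to the discrepancy of the initial data, the two evolutions and their scattering profiles are shown to differ by $O(\hbar^2)$ in weighted Sobolev spaces. This rate is proved to be optimal, and an expansion to every order in $\hbar^2$ is obtained. The rate previously known was $(\ln\hbar^{-1})^{-1/3}$, in three dimensions. The interaction is only required to have a bounded Fourier transform, which allows every integrable kernel and the contact interaction, and for $d\ge3$ no spatial weight is imposed on the data. The proof rests on a monotone Fourier multiplier that yields an energy estimate without loss of derivatives, uniformly in time and in $\hbar$.
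\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hartree and Vlasov equations}
Let $d\ge2$, let $K$ be a real interaction kernel on $\R^d$, and let $\mu\ge0$ be an integrable velocity profile. A homogeneous gas of density $\int\mu$ is described in quantum mechanics by the operator $\gamma^\hbar_\mu=(2\pi\hbar)^d\mu(-i\hbar\nabla)$, and in classical mechanics by the distribution $\mu(\xi)$. A self-adjoint perturbation $Q^\hbar$ of the first state obeys the \emph{Hartree equation}
\begin{equation}\label{NH}
i\hbar\p_tQ^\hbar=\big[-\tfrac{\hbar^2}2\Delta,Q^\hbar\big]+\big[K*\rho^\hbar,Q^\hbar+\gamma^\hbar_\mu\big],\qquad \rho^\hbar(t,x)=Q^\hbar(t,x,x),\qquad Q^\hbar(0)=Q^\hbar_\ini,
\end{equation}
and a real perturbation $h$ of the second obeys the \emph{Vlasov equation}
\begin{equation}\label{NV}
\p_th+\xi\cdot\nabla_xh-\nabla(K*\rho)\cdot\nabla_\xi(h+\mu)=0,\qquad\rho=\int h\,d\xi,\qquad h(0)=h_\ini.
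\end{equation}
Smith~\cite{Sm26} proved that, for $d=3$ and small aligned data near a stable state, the two solutions remain within $O((\ln\hbar^{-1})^{-1/3})$ of each other for all times. The present paper determines the true size of this error.

\subsection{Phase-space formulation and free dynamics}
Operators are turned into functions on phase space by the Wigner transform
\[
W^\hbar[Q](x,\xi)=(2\pi\hbar)^{-d}\int_{\R^d}e^{-i\xi\cdot x_1/\hbar}\,Q\big(x+\tfrac{x_1}2,x-\tfrac{x_1}2\big)\,dx_1 .
\]
After removal of the free dynamics, the objects to be compared are the profiles
\[
g(t,z,\xi)=h(t,z+t\xi,\xi),\qquad g^\hbar(t)=W^\hbar\big[e^{-i\frac\hbar2t\Delta}Q^\hbar(t)e^{i\frac\hbar2t\Delta}\big],\qquad g^\hbar_\ini=W^\hbar[Q^\hbar_\ini].
\]
Their limits as $t\to\infty$ are the scattering profiles, written $g(\infty)=h_\infty$ and $g^\hbar(\infty)=W^\hbar[Q^\hbar_\infty]$.

The Fourier transform is $\wh f(k,\eta)=\iint e^{-ik\cdot x-i\eta\cdot\xi}f\,dx\,d\xi$, and $\jb{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$. Throughout,
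\[
M=\lfloor d/2\rfloor,\qquad s_0=M+6 .
\]
Two scales of norms are used:
\[
\norm f_{H^\sigma_{2M}}^2=\sum_{|\alpha|\le2M}\norm{\jb{\nabla_x,\nabla_\xi}^\sigma(\xi^\alpha f)}_{L^2}^2,\qquad
\norm f_{\cP^\sigma}=\sum_{|\alpha|\le2M}\norm{\jb{k,\eta}^\sigma\p_\eta^\alpha\wh f\,}_{L^\infty_kL^2_\eta}.
\]
The first is defined in the same way for functions of $\xi$ alone, and for $d=3$ it is the norm $H^\sigma_2$ of~\cite{Sm26}. The second expresses localisation in space. By the Sobolev embedding in $k$, it is bounded by a multiple of $\sum_{|\beta|\le M+1}\norm{x^\beta f}_{H^\sigma_{2M}}$.

\subsection{Interaction kernel and stability}
The kernel is a real tempered distribution, and the only condition on its size is
\begin{equation}\label{K}
\wh K\in L^\infty(\R^d).
\end{equation}
Every finite signed measure qualifies, including the contact interaction $K=\pm\delta_0$. For that kernel \eqref{NH} is the cubic Schr\"odinger equation for mixed states, and \eqref{NV} is the Vlasov--Dirac--Benney equation. Set
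\[
S_\hbar(x)=\frac2\hbar\sin\frac{\hbar x}2,\qquad S_0(x)=x,\qquad
\mathcal D_\hbar(\lambda,k)=1+\wh K(k)\int_0^\infty e^{-\lambda t}S_\hbar(|k|^2t)\,\wh\mu(kt)\,dt.
\]

\begin{definition}[Uniform Penrose condition~\cite{Sm24,Sm26}]
The pair $(K,\mu)$ satisfies the \emph{uniform Penrose condition} if there are $\kappa>0$ and $\delta\in(0,1]$ such that
\begin{equation}\label{Penrose}
|\mathcal D_\hbar(\lambda,k)|\ge\kappa\qquad\text{for all }\hbar\in(0,\delta],\ \re\lambda\ge0,\ k\in\R^d .
\end{equation}
\end{definition}

\begin{remark}
For the profiles considered below $|\wh\mu(\eta)|\lesssim\jb\eta^{-5}$, and the substitution $r=|k|t$ gives
\[
|\mathcal D_\hbar-\mathcal D_0|\lesssim|\wh K(k)|\min\{1,\hbar^2|k|^2\}.
\]
Thus \eqref{Penrose} extends to $\hbar=0$, where it is the classical Penrose condition. Conversely, if $\wh K(k)\to0$ as $|k|\to\infty$, and in particular if $K\in L^1$, the classical condition implies \eqref{Penrose} for some $\kappa$ and $\delta$. For an arbitrary kernel, \eqref{Penrose} holds whenever $\norm{\wh K}_{L^\infty}\sup_{|e|=1}\int_0^\infty r|\wh\mu(re)|\,dr<1$.
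\end{remark}

\subsection{Main results}
Conditions \eqref{K} and \eqref{Penrose} are assumed from now on. Constants may depend on $d$, the regularity indices, $\kappa$, $\norm{\wh K}_{L^\infty}$ and the stated norm of $\mu$. They never depend on $t$, $\hbar$ or the data.

\begin{theorem}[Uniform-in-time semiclassical convergence]\label{thm1}
Let $d\ge3$, $\sigma\ge0$, $\sigma_0\ge\max\{\sigma,s_0\}+6M+1$ and $\mu\in H^{\sigma_0+6}_{2M}$. There exist $\ep_0,C>0$ with the following property. If $\hbar\in(0,\delta]$ and
\[
\ep:=\norm{h_\ini}_{H^{\sigma_0}_{2M}}+\norm{g^\hbar_\ini}_{H^{\sigma_0}_{2M}}\le\ep_0,
\]
then \eqref{NH} and \eqref{NV} have global solutions, their scattering profiles exist in $H^\sigma_{2M}$, and
\begin{equation}\label{main}
\sup_{t\in[0,\infty]}\norm{g^\hbar(t)-g(t)}_{H^\sigma_{2M}}+\big\||k|^{1/2}\jb{k,kt}^\sigma(\wh{\rho^\hbar}-\wh\rho\,)\big\|_{L^2_{t,k}}
\le C\big(\norm{g^\hbar_\ini-h_\ini}_{H^\sigma_{2M}}+\ep\hbar^2\big).
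\end{equation}
\end{theorem}

The solutions are unique in the class described in Proposition~\ref{global}. For localised data the result extends to two dimensions, and the densities can be compared mode by mode.

\begin{theorem}[Localised data]\label{thm2}
Let $d\ge2$ and $\sigma\ge0$. There is $\sigma_0=\sigma_0(d,\sigma)$ such that, for $\mu\in H^{\sigma_0+6}_{2M}$, there exist $\ep_0,C>0$ with the following property. If $\hbar\in(0,\delta]$ and
\[
\ep:=\norm{h_\ini}_{\cP^{\sigma_0}}+\norm{g^\hbar_\ini}_{\cP^{\sigma_0}}\le\ep_0,
\]
then \eqref{NH} and \eqref{NV} have global solutions, their scattering profiles exist in $H^\sigma_{2M}$, the densities satisfy $|\wh{\rho^\hbar}|+|\wh\rho\,|\le C\ep\jb{k,kt}^{-\sigma}$, and
\[
\sup_{t\in[0,\infty]}\norm{g^\hbar(t)-g(t)}_{H^\sigma_{2M}}+\big\|\jb{k,kt}^\sigma(\wh{\rho^\hbar}-\wh\rho\,)\big\|_{L^\infty_{t,k}}
\le C\big(\norm{g^\hbar_\ini-h_\ini}_{\cP^{\sigma_0}}+\ep\hbar^2\big).
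\]
\end{theorem}

The last result shows that the power $\hbar^2$ cannot be improved, even for the scattering profiles alone.

\begin{theorem}[Expansion and optimality]\label{thm3}
Let $n\ge1$. Adopt the setting of Theorem~\ref{thm1} or of Theorem~\ref{thm2}, with $\sigma_0$ increased by $3(n-1)$ and with $\ep_0,C$ allowed to depend on $n$. Suppose that $g^\hbar_\ini=h_\ini$.
\begin{enumerate}[label=(\roman*)]
\item There are $g_0=g,g_1,\dots,g_{n-1}\in C([0,\infty];H^\sigma_{2M})$, independent of $\hbar$, such that
\[
\sup_{t\in[0,\infty]}\Big\|g^\hbar(t)-\sum_{j<n}\hbar^{2j}g_j(t)\Big\|_{H^\sigma_{2M}}\le C\ep\hbar^{2n}.
\]
\item Let $n=2$ and $\mu\not\equiv0$. Let $\varphi$ be any real function in the space of data such that $K*\int\varphi\,d\xi\not\equiv0$. If $h_\ini=\alpha\varphi$ with $\alpha\ne0$ sufficiently small, then
\[
\lim_{\hbar\to0}\hbar^{-2}\norm{W^\hbar[Q^\hbar_\infty]-h_\infty}_{H^\sigma_{2M}}=\norm{g_1(\infty)}_{H^\sigma_{2M}}>0 .
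\]
\end{enumerate}
\end{theorem}

\begin{remark}
The following comments compare these statements with~\cite{Sm26} and indicate their limits.
\begin{itemize}
\item The uniform-in-time theorem of~\cite{Sm26} assumes $d=3$, $K\in L^1$ with $|\wh K|\lesssim\jb k^{-2}$, smallness of $x^\beta g^\hbar_\ini$ in a space $H^{\sigma_0}_2$ of high regularity for $|\beta|\le2$, and $\norm{g_\ini^\hbar-h_\ini}_{H^\sigma_2}=O(\hbar^p)$. The datum $h_\ini$ is then small in $H^{\sigma_0}_2$ by weak lower semicontinuity. Theorem~\ref{thm1} therefore replaces the rate $(\ln\hbar^{-1})^{-1/3}$ by $\hbar^{\min\{2,p\}}$, in the same norm. It uses neither the decay of $\wh K$ nor the spatial weights, and $\sigma_0=\max\{\sigma,7\}+7$ suffices.
\item For $\sigma>d$ and $g^\hbar_\ini=h_\ini$, Theorem~\ref{thm2} gives $\norm{\rho^\hbar(t)-\rho(t)}_{L^\infty}\lesssim\ep\hbar^2\jb t^{-d}$.
\item Global existence and scattering are proved here rather than imported. For $d\ge3$ the proof also gives $\sup_t\norm{g(t)}_{H^{\sigma_0}_{2M}}\lesssim\norm{h_\ini}_{H^{\sigma_0}_{2M}}$, with no growth of the top norm.
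\item The regularity thresholds are not optimised. Large data, dimension one and the unscreened Coulomb kernel are not treated.
\end{itemize}
\end{remark}

\subsection{Existing results}

\subsubsection{Large-time dynamics}
Nonlinear Landau damping on the torus is due to Mouhot and Villani~\cite{MV}. On $\R^3$, damping in Sobolev spaces for screened interactions was proved by Bedrossian, Masmoudi and Mouhot~\cite{BMM}. Lagrangian proofs with sharper decay followed~\cite{HNR,HNX1}, including one in two dimensions~\cite{HNX2}. These works concern localised data and kernels that regularise the density. For $K=\delta_0$ the force is one derivative rougher than the density, and local well-posedness for Penrose-stable data was obtained by Han-Kwan and Rousset~\cite{HR16} through an averaging lemma.

At fixed $\hbar$, scattering near homogeneous states goes back to Lewin and Sabin~\cite{LS14}; see~\cite{CHP,BHS} for higher dimensions and rougher kernels. Phase mixing uniformly in $\hbar$ was established by Smith~\cite{Sm24} for $d\ge3$, localised data and $|\wh K|\lesssim\jb k^{1/2-\lceil(d+1)/2\rceil}$. Bounds that are uniform in both time and $\hbar$ appear to be new at positive density when $d=2$, and also under \eqref{K} alone.

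\subsubsection{Semiclassical convergence and scattering profiles}
For states of finite mass on bounded time intervals, weak convergence is proved in~\cite{LP}, strong convergence for singular kernels in~\cite{LaS}, and an expansion in $\hbar$ for smooth kernels in~\cite{Pu}. The contact interaction was treated locally in time by Han-Kwan and Rousset~\cite{HR25}. Near vacuum in three dimensions, Hadama and Hong proved weak convergence of the scattering states~\cite{HH25}, and very recently a uniform-in-time $O(\hbar^2)$ bound in $L^2$ for localised data~\cite{HH26}. The latter result covers the Yukawa kernel and the kernels $\pm|x|^{-a}$ with $1<a<5/3$; these power laws do not satisfy \eqref{K}.

At positive density, weak convergence is due to Lewin and Sabin~\cite{LS20}. The closest earlier work is~\cite{Sm26}, where an $O(\hbar^2)$ bound with constants growing in time is balanced against the scattering decay, which produces the logarithmic rate. For the linearised Coulomb problem, Bian, Grenier, Lafleche and Nguyen~\cite{BGLN} obtained a uniform $O(\hbar^2)$ bound for the densities, and an $O(\hbar^2\jb t)$ bound for the Wigner transforms.

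\subsection{Outline of proof}
The difference $g^\hbar-g$ solves a linearised Vlasov equation with a source of size $\hbar^2$. The task is to invert this linearised operator on $[0,\infty)$, although the force loses a full derivative. Section~\ref{sec2} writes both equations in one form, following~\cite{Sm26}. Section~\ref{sec3} constructs a bounded multiplier $m$ that decreases in time. Its decrease gains half a derivative in the energy estimate, and another half is gained on the source by duality. In addition, $m$ is small at the high frequencies that have already passed through the density. This allows the linear response of $\mu$, which is not small, to be subtracted and then inverted by the Penrose condition. Section~\ref{sec4} proves the resulting linear estimate, and Section~\ref{sec5} deduces Theorem~\ref{thm1} and the expansion. Section~\ref{sec6} treats localised data, and Section~\ref{sec7} proves optimality.

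Several ingredients have precedents. Multipliers of the form $k\cdot\eta/(|k|\jb\eta)$ were used for averaging lemmas by Jabin, Lin and Tadmor~\cite{JLT}; see also~\cite{AL}. Their use in a nonlinear energy estimate is in the spirit of Alinhac's ghost weight~\cite{Al}. The variables $\nu$ and $y$ below correspond to the pseudo-conformal inversion used in~\cite{FOPW}. Two-sided momentum weights on density matrices appear in~\cite{CHP,HR25}. The splitting into transport and reaction terms, and the Schur test for the echo kernel, follow~\cite{BMM}.

\section{Moving-frame formulation}\label{sec2}

\subsection{The equations in Fourier variables}
Let $u=\wh{g^\hbar}$ if $\hbar>0$ and $u=\wh g$ if $\hbar=0$. Put $\zeta=\eta-kt$. A prime on a function of $(t,k,\eta)$ denotes evaluation at $(t,k-\ell,\eta-\ell t)$; note that $\zeta'=\zeta$. Both equations take the form
\begin{equation}\label{eq}
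\p_tu=L[V_u]+N[V_u,u],\qquad V_u=\wh K\rho_u,\qquad\rho_u(t,k)=u(t,k,kt),
\end{equation}
where $\rho_u$ is the Fourier transform of the density and
\[
L[V]=-V(t,k)S_\hbar(k\cdot\zeta)\wh\mu(\zeta),\qquad N[V,u]=-(2\pi)^{-d}\int V(t,\ell)S_\hbar(\ell\cdot\zeta)\,u'\,d\ell .
\]
This is the computation of~\cite[Section~2]{Sm26}, which does not depend on the dimension and only requires $V_u(t)$, $\mu$ and $\wh\mu$ to be integrable.

A function on the Fourier side is called \emph{real} if it is the transform of a real function. The symbols $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2_{k,\eta}$. If $V$ is real, then $N[V,\cdot]$ is antisymmetric because $S_\hbar$ is odd. Since $|S_\hbar(x)|\le|x|$, symmetrisation gives, for bounded real-valued $m(k,\eta)$,
\begin{equation}\label{sym}
|\re(mG,N[V,G])|\le\iiint|\ell||\zeta||V(t,\ell)|\,|m-m'|\,|G||G'|\,d\ell\,dk\,d\eta .
\end{equation}

The following notation is used throughout:
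\[
\theta=1+t,\qquad\nu=\eta+k,\qquad y=\frac\zeta\theta=\frac\nu\theta-k,\qquad A=\jb{k,\eta},\qquad B=\jb{k,kt},\qquad\wt V=\jb{\hbar k}^{M-1}|V|.
\]
Inside an integral over $\ell$, the functions $V$, $\wt V$ and $B$ are evaluated at $(t,\ell)$. The vector $y=y'$ is a convex combination of $\eta$ and $-k$, and $\nu'=\nu-\theta\ell$. Hence
\begin{equation}\label{el1}
\jb y\le\min\{A,A'\},\qquad\jb\zeta\le\theta\jb y,\qquad|\nu|\lesssim A\lesssim\jb\nu\jb y,\qquad\jb{\nu-\theta\ell}\lesssim A',
\end{equation}
and, with $B=B(t,\ell)$ and $r>d$,
\begin{equation}\label{el2}
\theta|\ell|\lesssim B\lesssim AA',\qquad|A-A'|\le B,\qquad\int(A')^{-r}d\ell\lesssim\theta^{-d},\qquad\int|\ell|B^{-r-1}d\ell\lesssim\theta^{-d-1}.
\end{equation}

\subsection{Velocity weights}
Let $D_\pm=i\nabla_\eta\pm\hbar k/2$, and let $Du=(D_+^\alpha D_-^\beta u)_{|\alpha|,|\beta|\le M}$. These operators correspond to multiplying the density matrix by the momentum on the left and on the right. Set
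\[
\norm u_{E^\sigma}=\norm{A^\sigma Du},\qquad|V|_\sigma(t)=\norm{|k|^{1/2}B^\sigma\wt V(t,\cdot)}_{L^2_k},\qquad\omega_V(t)=\theta\int|\ell|B\wt V\,d\ell .
\]
When it matters, the value of $\hbar$ is shown as a subscript. The norm $\norm{\wh f\,}_{E^\sigma_0}$ is equivalent to $\norm f_{H^\sigma_{2M}}$. Since $i\nabla_\eta=D_\pm\mp\hbar k/2$, the following hold pointwise for $\hbar\le1$:
\begin{equation}\label{compare}
|D_\hbar u|\lesssim\jb k^{2M}|D_0u|,\qquad|D_0u|\lesssim\jb k^{2M}|D_\hbar u|.
\end{equation}
With $\mu_*=\sum_{|\alpha|\le2M}|\p^\alpha\wh\mu|$, define the majorants
\[
\sL[V]=|k|\wt V\jb\zeta\mu_*(\zeta),\qquad\sN[V,U]=\int|\ell|\jb\zeta\wt V\,U'\,d\ell .
\]

\begin{lemma}[Trace and Leibniz bounds]\label{weights}
For $\hbar\in[0,1]$ and $\sigma\ge0$,
\begin{gather}
B^\sigma\wt{\rho_u}(t,k)\lesssim\norm{\one_{|\zeta|\le1}A^\sigma Du(t,k,\cdot)}_{L^2_\eta},\label{trace}\\
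|DN[V,u]-N[V,Du]|\lesssim\int|\ell|\wt V|Du|'\,d\ell,\qquad|DN[V,u]|\lesssim\sN[V,|Du|],\qquad|DL[V]|\lesssim\sL[V].\label{leibniz}
\end{gather}
\end{lemma}

\begin{proof}
Fix $(t,k)$ and let $f=\chi(\zeta)u$, where $\chi$ is a smooth cutoff to the unit ball with $\chi(0)=1$. Then $|Df|\lesssim\one_{|\zeta|\le1}|Du|$. Under the inverse Fourier transform in $\eta$, the operator $D_\pm$ becomes multiplication by $\xi_\pm=\xi\pm\hbar k/2$. By the Cauchy--Schwarz inequality,
\[
|f(kt)|\lesssim\norm{Df}_{L^2_\eta}\big\|\jb{\xi_+}^{-M}\jb{\xi_-}^{-M}\big\|_{L^2_\xi}.
\]
Because $\jb{\hbar k}\lesssim\max_\pm\jb{\xi_\pm}$, one has $\jb{\hbar k}^{M-1}\jb{\xi_+}^{-M}\jb{\xi_-}^{-M}\lesssim\sum_\pm\jb{\xi_\pm}^{-M-1}$. This is square integrable, as $2M+2>d$. Since $A$ and $B$ are comparable for $|\zeta|\le1$, \eqref{trace} follows.

Next let $d_\pm=i\frac d{dx}\pm\frac\hbar2$. For any function $S$,
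\[
D_\pm[S(\ell\cdot\zeta)u']=S(\ell\cdot\zeta)(D_\pm u)'+\ell\,(d_\pm S)(\ell\cdot\zeta)\,u'.
\]
Direct computation gives $d_+d_-S_\hbar=0$ and $|d_\pm^jS_\hbar|=\hbar^{j-1}$ for $j\ge1$. Thus every term of $DN[V,u]-N[V,Du]$ carries a factor bounded by $|\ell|^j\hbar^{j-1}\le|\ell|\jb{\hbar\ell}^{M-1}$ with $1\le j\le M$. This proves the first bound in \eqref{leibniz}, and the second follows. The third is the same computation with $\ell=k$ and with $\wh\mu(\zeta)$ in place of $u'$.
\end{proof}

\subsection{Expansion in $\hbar$}
Write
\[
S_\hbar(x)=\sum_{i<n}\hbar^{2i}c_ix^{2i+1}+\hbar^{2n}R_n(x),\qquad c_i=\frac{(-1)^i}{4^i(2i+1)!}.
\]
Let $L_i,N_i$ be the operators obtained from $L,N$ on replacing $S_\hbar(x)$ by $c_ix^{2i+1}$. Let $L_n^\hbar,N_n^\hbar$ be those obtained on replacing it by $R_n(x)$. In particular, $L_0$ and $N_0$ are the Vlasov operators. These operators are only estimated in norms with $\hbar=0$.

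By \eqref{el1} and \eqref{el2}, $|\ell|\jb\zeta\lesssim BA'$. Therefore
\begin{equation}\label{taylor}
|D_0L_i[V]|\lesssim\jb\zeta^{2i}\sL[B^{2i}V],\qquad|D_0N_i[V,u]|\lesssim\sN[B^{2i}V,A^{2i}|D_0u|].
\end{equation}
Taylor's theorem gives $|R_n^{(j)}(x)|\lesssim|x|^{2n+1-j}$ for $j\le2n+1$, and the higher derivatives are bounded uniformly in $\hbar\le1$. Consequently, for $i\ge1$, the operators $L_i^\hbar$ and $N_i^\hbar$ satisfy \eqref{taylor} with $B^{2M-2}V$ in place of $V$ on the right.

\subsection{The Volterra equation}
For a prescribed field $\Phi(t,k)$, the linear response $u_\Phi(t)=\int_0^tL[\Phi]\,dt_1$ satisfies
\begin{equation}\label{response}
V_{u_\Phi}=-\cK*\Phi,\qquad\cK(t,k)=\one_{t>0}\wh K(k)S_\hbar(|k|^2t)\wh\mu(kt),
\end{equation}
where the convolution is in time.

\begin{lemma}[Penrose inversion]\label{volterra}
Let $\hbar\in[0,\delta]$, $k\ne0$, $\sigma\ge0$ and $\mu\in H^{\sigma+6}_{2M}$. The operator $1+\cK*$ has a causal inverse on $L^2(\R)$ of norm at most $\kappa^{-1}$. Moreover, for $\Phi$ supported in $t\ge0$, and uniformly in $k$, $\hbar$ and $T>0$,
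\[
\norm{B^\sigma\Phi}_{L^2(0,T)}\lesssim\norm{B^\sigma(\Phi+\cK*\Phi)}_{L^2(0,T)}.
\]
\end{lemma}

\begin{proof}
Since $2M>d/2$, the Sobolev embedding gives $|\wh\mu(\eta)|\lesssim\jb\eta^{-\sigma-6}$, and so $|\cK|\lesssim|k|\jb{kt}^{-\sigma-5}$. The symbol of $1+\cK*$ is $\mathcal D_\hbar(\cdot,k)$. Its reciprocal is holomorphic and bounded by $\kappa^{-1}$ in the right half-plane, so the Paley--Wiener theorem gives the first claim.

For $R\ge1$ let $w(t)=(R^2+|k|^2+|kt|^2)^{\sigma/2}$. For $t_1\le t$,
\[
|w(t)-w(t_1)|\lesssim R^{-1}\jb{k(t-t_1)}^{\sigma+1}w(t_1).
\]
By Young's inequality, $\norm{w(\cK*\Phi)-\cK*(w\Phi)}_{L^2(0,T)}\lesssim R^{-1}\norm{w\Phi}_{L^2(0,T)}$. Apply the first claim to $w\Phi$ and fix $R$ large enough to absorb this commutator. The weight $w$ is then comparable to $B^\sigma$.
\end{proof}

\section{Energy and smoothing estimates}\label{sec3}
The estimates of this section hold for all $d\ge2$ and $\hbar\in[0,1]$.

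\subsection{A monotone multiplier}
The gain of regularity is measured by the weight
\[
q=\frac A{\theta^2\jb y^5}+\frac{|k|}{\jb\zeta^7}.
\]
The second term controls the density and the linear term. The first, which lives on the larger scale $|\zeta|\lesssim\theta$, controls the reaction term.

\begin{lemma}[The multiplier]\label{multiplier}
There is a function $m(t,k,\eta)$, independent of $\hbar$, such that:
\begin{enumerate}[label=(\roman*)]
\item $0\le m\lesssim1$ and $q\lesssim-\p_tm$;
\item $|y|\,|m-m'|\lesssim B(t,\ell)$;
\item $\jb{y(t)}m(t)\lesssim\jb{y(t_1)}$ for $0\le t_1\le t$, at fixed $(k,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m=m_1+c\,m_2$ with a small constant $c>0$, where
\[
m_1=\frac1A\Big(\frac1\theta+|\nu|+\frac{\nu\cdot y}{\jb y}\Big),\qquad m_2=\Big(1+\frac{k\cdot\zeta}{|k|\jb\zeta}\Big)\jb y^{-4}.
\]
Both functions are non-negative and bounded.

(i) One has $\p_ty=-\nu/\theta^2$ and $\p_t\zeta=-k$, while $A$ and $\nu$ do not depend on $t$. The Hessian of $\jb\cdot$ is bounded below by $\jb\cdot^{-3}$. By \eqref{el1},
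\[
-\p_tm_1\ge\frac1{A\theta^2}\Big(1+\frac{|\nu|^2}{\jb y^3}\Big)\gtrsim\frac A{\theta^2\jb y^5},\qquad
-\p_tm_2\ge\frac{|k|}{\jb\zeta^3\jb y^4}-\frac{CA}{\theta^2\jb y^5}.
\]
Since $\jb y\le\jb\zeta$, the claim follows for small $c$.

(ii) The quantity $Am_1$ is $O(A)$, and it is $2$-Lipschitz in $\nu$ at fixed $y$. Since $y'=y$, $|\nu-\nu'|=\theta|\ell|$ and $|A-A'|\le B$, it follows that $|m_1-m_1'|\lesssim B/A$. Now use $|y|\le A$. For $m_2$ it suffices that $|y|m_2$ and $|y|m_2'$ are bounded.

(iii) The function $\beta=|\nu|\jb y+\nu\cdot y$ is non-increasing in time, because
\[
\p_t\beta=-\frac{|\nu|}{\theta^2}\Big(|\nu|+\frac{\nu\cdot y}{\jb y}\Big)\le0.
\]
Thus $\jb ym_1\le1+\beta(t)/A\le1+\beta(t_1)/A\lesssim\jb{y(t_1)}$. Finally, $\jb ym_2\le2$.
\end{proof}

By (i), $\int_0^\infty q\,dt\lesssim1$ at every $(k,\eta)$. Hence, if $\p_tG=F_1+F_2$ on a time interval starting at $t_0$, the Cauchy--Schwarz inequality gives the pointwise bound
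\begin{equation}\label{free}
\norm G_{L^\infty_t}+\norm{q^{1/2}G}_{L^2_t}\lesssim|G(t_0)|+\norm{F_1}_{L^1_t}+\norm{q^{-1/2}F_2}_{L^2_t}
\end{equation}
on that interval. Also, $q\gtrsim|k|$ for $|\zeta|\le1$, so \eqref{trace} implies
\begin{equation}\label{density}
|\rho_u|_\sigma\lesssim\norm{|k|^{1/2}\one_{|\zeta|\le1}A^\sigma Du}\lesssim\norm{q^{1/2}A^\sigma Du}.
\end{equation}

\subsection{Energy inequalities}
The first inequality below is a smoothing estimate for transport by $V$. The second says that the part $F_2$ of the source contributes to the density almost as it would under free transport.

\begin{lemma}[Energy inequalities]\label{energy}
Let $V$ be real, and let the vector-valued function $G$ solve $\p_tG=N[V,G]+F_1+F_2$, with all terms decaying sufficiently fast in $(k,\eta)$. Put
\[
H(t)=\int_0^tF_2\,dt_1,\qquad J=G-H,\qquad\cN(t)=\norm{G(t)}+\Big(\int_0^t\norm{\jb yq^{-1/2}F_2}^2dt_1\Big)^{1/2}.
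\]
Then, for some $c>0$,
\begin{align}
\frac d{dt}\norm{(1+m)^{1/2}G}^2+c\norm{q^{1/2}G}^2&\lesssim\omega_V\norm G^2+\norm G\norm{F_1}+\norm{q^{-1/2}F_2}^2,\label{E1}\\
\frac d{dt}\norm{m^{1/2}J}^2+c\norm{q^{1/2}J}^2&\lesssim\omega_V\cN^2+\cN\norm{F_1}.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sym} and Lemma~\ref{multiplier}(ii),
\[
\re(G,N[V,G])=0,\qquad|\re(mG,N[V,G])|\lesssim\omega_V\norm G^2.
\]
Together with Lemma~\ref{multiplier}(i) and $|((1+m)G,F_2)|\lesssim\norm{q^{1/2}G}\norm{q^{-1/2}F_2}$, this proves \eqref{E1}.

The function $J$ solves $\p_tJ=N[V,J]+N[V,H]+F_1$. The same argument gives
\[
\frac d{dt}\norm{m^{1/2}J}^2+c\norm{q^{1/2}J}^2\lesssim\omega_V\norm J^2+\norm J\big(\norm{mN[V,H]}+\norm{F_1}\big).
\]
By Lemma~\ref{multiplier}(ii), $|\zeta|m\lesssim\theta(|y|m'+B)$. Minkowski's inequality therefore gives
\[
\norm{mN[V,H]}\lesssim\omega_V\big(\norm H+\norm{\jb ymH}\big).
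\]
By Lemma~\ref{multiplier}(iii) and $\int q\,dt\lesssim1$,
\[
|H|+\jb ym|H|\lesssim\int_0^t\jb{y(t_1)}|F_2|\,dt_1\lesssim\Big(\int_0^t\jb y^2q^{-1}|F_2|^2\,dt_1\Big)^{1/2}.
\]
Hence $\norm J+\norm H+\norm{\jb ymH}\lesssim\cN$, and \eqref{E2} follows.
\end{proof}

\subsection{Estimates for the linear and nonlinear operators}
For $U\ge0$, define the transport and reaction majorants
\[
\sT[V,U]=\theta\int_{2B<A'}|\ell|B\wt V\,U'\,d\ell,\qquad\sR[V,U]=\int_{2B\ge A'}|\ell|\jb\zeta\wt V\,U'\,d\ell .
\]
Their domains of integration allow derivatives to be moved: for $j\ge0$,
\begin{equation}\label{move}
\sT[V,U]\lesssim\sT[B^{-j}V,A^jU],\qquad\sR[V,U]\lesssim\sR[B^jV,A^{-j}U].
\end{equation}
Let $\cC^\sigma[V,u]=A^\sigma DN[V,u]-N[V,A^\sigma Du]$ denote the commutator with the full weight.

\begin{lemma}[Fixed-time bounds]\label{bilinear}
For $\sigma,j\ge0$, the following hold pointwise:
\begin{equation}\label{split}
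\begin{split}
|\cC^\sigma[V,u]|&\lesssim\sT[V,A^\sigma|Du|]+\sR[B^\sigma V,|Du|],\\
A^\sigma\sN[V,U]&\lesssim\sT[V,A^{\sigma+1}U]+\sR[B^\sigma V,U].
\end{split}
\end{equation}
Moreover,
\begin{gather}
\norm{\sT[V,U]}\le\omega_V\norm U,\qquad\omega_V\lesssim\theta^{(1-d)/2}|V|_{s_0},\label{Tbound}\\
\norm{\jb yq^{-1/2}\sR[V,U]}\lesssim\theta^{(3-d)/2}|V|_0\norm{A^{s_0}U},\label{Rbound}\\
\norm{\jb yq^{-1/2}A^\sigma\jb\zeta^j\sL[V]}_{L^2_\eta}\lesssim|k|^{1/2}B^\sigma\wt V\,\norm\mu_{H^{\sigma+j+6}_{2M}}.\label{Lbound}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{leibniz},
\[
|\cC^\sigma[V,u]|\lesssim\int|\ell|\wt V\big(|\zeta||A^\sigma-(A')^\sigma|+A^\sigma\big)|Du|'\,d\ell.
\]
Where $2B<A'$, the weights $A$ and $A'$ are comparable, $|A^\sigma-(A')^\sigma|\lesssim B(A')^{\sigma-1}$, and $\jb\zeta\le\theta A'$. Where $2B\ge A'$, both $A$ and $A'$ are $O(B)$. This gives both bounds in \eqref{split}.

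The first bound in \eqref{Tbound} is Minkowski's inequality. The second follows from the Cauchy--Schwarz inequality and \eqref{el2}, since $2s_0-2>d+1$.

For \eqref{Rbound}, use $q^{-1/2}\le\theta A^{-1/2}\jb y^{5/2}$ and $\theta|\ell|\lesssim AA'$ to obtain
\[
\jb yq^{-1/2}|\ell|\jb\zeta\le\theta^2A^{-1/2}\jb y^{9/2}|\ell|\lesssim\theta^{3/2}|\ell|^{1/2}(A')^5 .
\]
Since $2(s_0-5)>d$, the Cauchy--Schwarz inequality in $\ell$ and \eqref{el2} give
\[
\big(\jb yq^{-1/2}\sR[V,U]\big)^2\lesssim\theta^{3-d}\int|\ell|\wt V^2\big((A^{s_0}U)'\big)^2d\ell .
\]
Integration in $(k,\eta)$ proves \eqref{Rbound}. Finally, \eqref{Lbound} follows from $\jb yq^{-1/2}\le|k|^{-1/2}\jb\zeta^{9/2}$ and $A\lesssim B\jb\zeta$.
\end{proof}

\section{The linearised problem}\label{sec4}
In this section and the next, $d\ge3$ and $\hbar\in[0,\delta]$. The profile $\mu$ is assumed to have six derivatives more than the largest index that occurs. Write $\sigma^*=\max\{\sigma,s_0\}$. Fields, solutions and sources are measured on $[0,\infty)$ by
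\[
\norm V_{X^\sigma}=\big\||V|_\sigma\big\|_{L^2_t},\qquad\norm u_{Z^\sigma}=\norm u_{L^\infty_tE^\sigma}+\norm{\rho_u}_{X^\sigma},\qquad\norm F_{Y^\sigma}=\norm{A^\sigma DF}_{\cY},
\]
where
\[
\norm F_\cY=\inf_{F=F_1+F_2}\Big(\norm{F_1}_{L^1_tL^2_{k,\eta}}+\norm{\jb yq^{-1/2}F_2}_{L^2_{t,k,\eta}}\Big).
\]
If $|F|\le F_1^*+F_2^*$ with $F_j^*\ge0$, then $F_j=FF_j^*/(F_1^*+F_2^*)$ is a decomposition with $|F_j|\le\min\{|F|,F_j^*\}$. Pointwise majorants therefore suffice to bound the $\cY$ norm. By \eqref{K}, $\norm{V_u}_{X^\sigma}\lesssim\norm u_{Z^\sigma}$.

\begin{lemma}[Source bounds]\label{sources}
For $\sigma\ge0$,
\begin{gather}
\norm{L[\Phi]}_{Y^\sigma}\lesssim\norm\Phi_{X^\sigma},\qquad\norm{N[V_v,u]}_{Y^\sigma}\lesssim\norm v_{Z^\sigma}\norm u_{Z^{\sigma^*+1}},\label{S1}\\
\norm{\cC^\sigma[V_v,u]}_\cY\lesssim\norm v_{Z^{\sigma^*}}\norm u_{Z^\sigma}.\label{S2}
\end{gather}
In the spaces with $\hbar=0$, and for $\sigma\ge s_0$,
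\begin{equation}\label{S3}
\norm{L_i[V_v]}_{Y^\sigma}\lesssim\norm v_{Z^{\sigma+2i}},\qquad\norm{N_i[V_v,u]}_{Y^\sigma}\lesssim\norm v_{Z^{\sigma+2i}}\norm u_{Z^{\sigma+2i+1}}.
\end{equation}
For $i\ge1$, the operators $L_i^\hbar,N_i^\hbar$ satisfy \eqref{S3} uniformly in $\hbar$, with $v$ measured in $Z^{\sigma+2i+2M-2}$.
\end{lemma}

\begin{proof}
Since $d\ge3$, the function $\theta^{(1-d)/2}$ is square integrable and $\theta^{(3-d)/2}\le1$. Thus
\begin{equation}\label{omega}
\norm{\omega_V}_{L^1_t}\lesssim\norm V_{X^{s_0}}.
\end{equation}
Place the $\sT$ terms of \eqref{split} in $F_1$, and place the $\sR$ and $\sL$ terms in $F_2$. For $\sigma\ge s_0$, the bounds follow from \eqref{leibniz}, \eqref{taylor} and \eqref{Tbound}--\eqref{Lbound}. For $\sigma<s_0$, first apply \eqref{move} with $j=s_0-\sigma$, to the $\sT$ term for \eqref{S1} and to the $\sR$ term for \eqref{S2}.
\end{proof}

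\begin{proposition}[Prescribed field]\label{prescribed}
Let $\sigma\ge0$, and let $v$ be real with $\ep=\norm v_{Z^{\sigma^*}}$ sufficiently small. For $u_\ini\in E^\sigma$, $\Phi\in X^\sigma$ and $F\in Y^\sigma$, the problem
\begin{equation}\label{LP}
\p_tu=N[V_v,u]+L[\Phi]+F,\qquad u(0)=u_\ini,
\end{equation}
has a unique solution in $Z^\sigma$, and
\begin{equation}\label{P1}
\norm u_{Z^\sigma}\lesssim\norm{u_\ini}_{E^\sigma}+\norm\Phi_{X^\sigma}+\norm F_{Y^\sigma}.
\end{equation}
If $u_\ini=0$ and $F=0$, then also
\begin{equation}\label{P2}
\norm{\rho_u-\rho_{u_\Phi}}_{X^\sigma}\lesssim\ep^{1/2}\norm\Phi_{X^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: regularisation and uniqueness.}
Let $\chi_n=\chi(A/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Replace $v$ by $\one_{|k|\le n}v$, and multiply $u_\ini$, $L[\Phi]$ and $F$ by $\chi_n$; this replaces $u_\Phi$ by $\chi_nu_\Phi$. Since $|D(\chi_nf)|\lesssim|Df|$, the norms of the data and sources increase at most by a fixed factor.

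The truncated problem is a linear Liouville or von Neumann equation with a spatially smooth potential, and its source lies in $L^1_{\rm loc}E^r$ for every $r$. Its solution belongs to $C([0,\infty);E^r)$ for every $r$. Lemma~\ref{energy} therefore applies, and the norms below are finite on bounded time intervals. The bounds of Steps 2 and 3 are uniform in $n$ and in the interval. They pass to a weak limit, which solves \eqref{LP}.

For uniqueness, let $u\in L^\infty_{\rm loc}L^2$ solve $\p_tu=N[V_v,u]$ with $u(0)=0$. The functions $|y||\chi_n^2-(\chi_n^2)'|$ are $O(B)$ uniformly in $n$ and tend to zero pointwise. By \eqref{sym} with $m=\chi_n^2$, \eqref{omega} and dominated convergence, $\norm{u(t)}=\lim_n\norm{\chi_nu(t)}=0$.

\emph{Step 2: the energy bound.}
The function $G=A^\sigma Du$ solves
\[
\p_tG=N[V_v,G]+\cC^\sigma[V_v,u]+A^\sigma D(L[\Phi]+F).
\]
Integrate \eqref{E1} in time and use \eqref{omega}, \eqref{S1} and \eqref{S2}. This gives
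\[
\norm G_{L^\infty_tL^2}+\norm{q^{1/2}G}_{L^2_tL^2}\lesssim\norm{u_\ini}_{E^\sigma}+\norm\Phi_{X^\sigma}+\norm F_{Y^\sigma}+\ep\norm u_{Z^\sigma}.
\]
By \eqref{density} the left-hand side controls $\norm u_{Z^\sigma}$, and \eqref{P1} follows for small $\ep$.

\emph{Step 3: subtraction of the linear response.}
Let $u_\ini=0$ and $F=0$, and normalise $\norm\Phi_{X^\sigma}=1$. By \eqref{S2} and \eqref{P1}, $\cC^\sigma[V_v,u]=\cC_1+\cC_2$ with
\[
\norm{\cC_1}_{L^1_tL^2}+\norm{\jb yq^{-1/2}\cC_2}_{L^2_tL^2}\lesssim\ep.
\]
Apply \eqref{E2} with $F_1=\cC_1$ and $F_2=A^\sigma DL[\Phi]+\cC_2$. Here $J(0)=0$, and $\cN\lesssim1$ by \eqref{P1} and \eqref{Lbound}. Integration gives $\norm{q^{1/2}J}^2_{L^2_tL^2}\lesssim\ep$. Now
\begin{equation}\label{subtract}
A^\sigma D(u-u_\Phi)=J+\int_0^t\cC_2\,dt_1,
\end{equation}
and $q^{1/2}$ times the last term is $O(\ep)$ in $L^2_tL^2$ by \eqref{free}. Thus \eqref{P2} follows from \eqref{density}.
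\end{proof}

\begin{proposition}[Self-consistent field]\label{linear}
For $\sigma\ge0$ there is $\ep_1>0$ with the following property. If $v_1,v_2$ are real and $\norm{v_1}_{Z^{\sigma^*}}+\norm{v_2}_{Z^{\sigma^*+1}}\le\ep_1$, then the problem
\begin{equation}\label{LL}
\p_tu=L[V_u]+N[V_{v_1},u]+N[V_u,v_2]+F,\qquad u(0)=u_\ini,
\end{equation}
has a unique solution in $Z^\sigma$ for all $u_\ini\in E^\sigma$ and $F\in Y^\sigma$, and $\norm u_{Z^\sigma}\lesssim\norm{u_\ini}_{E^\sigma}+\norm F_{Y^\sigma}$.
\end{proposition}

\begin{proof}
Suppose first that $v_2=0$. Write the solution of \eqref{LP}, with $v=v_1$, as $u^\flat+\mathcal S\Phi$. Here $u^\flat$ corresponds to $\Phi=0$, and $\mathcal S\Phi$ corresponds to $u_\ini=0$, $F=0$. This function solves \eqref{LL} exactly when $\Phi=V_{u^\flat+\mathcal S\Phi}$. By \eqref{response}, that condition reads
\[
\Phi+\cK*\Phi-\wh K(\rho_{\mathcal S\Phi}-\rho_{u_\Phi})=V_{u^\flat}.
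\]
By Lemma~\ref{volterra}, $1+\cK*$ has a bounded inverse on $X^\sigma$. By \eqref{P2}, the third term is an operator of norm $O(\ep_1^{1/2})$ on $X^\sigma$. A Neumann series gives a unique solution, with $\norm\Phi_{X^\sigma}\lesssim\norm{u^\flat}_{Z^\sigma}$, and \eqref{P1} gives the estimate.

In general, the map $u\mapsto N[V_u,v_2]$ has norm $O(\ep_1)$ from $Z^\sigma$ to $Y^\sigma$ by \eqref{S1}. A second Neumann series completes the proof.
\end{proof}

By uniqueness, the solution is real when $u_\ini$ and $F$ are real.

\section{Uniform-in-time semiclassical convergence}\label{sec5}

\subsection{Global existence and scattering}

\begin{proposition}\label{global}
Let $\hbar\in[0,\delta]$ and $\sigma\ge s_0+1$. If $u_\ini$ is real and $\norm{u_\ini}_{E^\sigma}$ is below a threshold independent of $\hbar$, then \eqref{eq} has a real solution with $u(0)=u_\ini$ and $\norm u_{Z^\sigma}\lesssim\norm{u_\ini}_{E^\sigma}$. It is the only real solution in a fixed small ball of $Z^\sigma$, and $u\in C([0,\infty];E^{\sigma-1})$.
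\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of real $v$ with $\norm v_{Z^\sigma}\le\ep_2$, where $\ep_2$ is a small constant. By Fatou's lemma, $\mathcal B$ is complete for the $Z^{\sigma-1}$ distance. Map $v\in\mathcal B$ to the solution $u$ of \eqref{LL} with $v_1=v$, $v_2=0$ and $F=0$. Then $\norm u_{Z^\sigma}\lesssim\norm{u_\ini}_{E^\sigma}$, so $\mathcal B$ is preserved for small data.

If $u,\bar u$ are the images of $v,\bar v$, then $u-\bar u$ solves the same problem as $u$, but with zero datum and source $N[V_{v-\bar v},\bar u]$. Proposition~\ref{linear} and \eqref{S1} give
\[
\norm{u-\bar u}_{Z^{\sigma-1}}\lesssim\ep_2\norm{v-\bar v}_{Z^{\sigma-1}}.
\]
The map is therefore a contraction, and its fixed point is the required solution.

By \eqref{S1}, $\p_tu\in Y^{\sigma-1}$. Applied to $A^{\sigma-1}D(u(t)-u(t_0))$, the bound \eqref{free} shows that $u$ is continuous in $E^{\sigma-1}$ and Cauchy as $t\to\infty$.
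\end{proof}

\subsection{Convergence and expansion}
Let $n\ge1$, and suppose that $\sigma_0\ge\sigma^*+3n+6M-2$. For $n=1$ this is the hypothesis of Theorem~\ref{thm1}. Proposition~\ref{global} with $\hbar=0$ gives the Vlasov solution $u_0=\wh g$, with $\norm{u_0}_{Z_0^{\sigma_0}}\lesssim\ep$. By \eqref{compare}, the Hartree datum is $O(\ep)$ in $E_\hbar^{\sigma_0-2M}$. The same proposition gives the Hartree solution $u^\hbar=\wh{g^\hbar}$, and \eqref{compare} again yields
\begin{equation}\label{apriori}
\norm{u^\hbar}_{Z_0^{\sigma_0-4M}}\lesssim\norm{u^\hbar}_{Z_\hbar^{\sigma_0-2M}}\lesssim\ep,\qquad\sigma_0-4M\ge\sigma^*+3n+2M-2 .
\end{equation}
Both solutions belong to $C([0,\infty];E_0^\sigma)$. In the rest of this section all spaces are those with $\hbar=0$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The difference $w=u^\hbar-u_0$ lies in $Z^\sigma$ and satisfies
\[
\p_tw=L_0[V_w]+N_0[V_{u^\hbar},w]+N_0[V_w,u_0]+\hbar^2\big(L_1^\hbar[V_{u^\hbar}]+N_1^\hbar[V_{u^\hbar},u^\hbar]\big).
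\]
This is \eqref{LL} for the Vlasov operators, with $v_1=u^\hbar$ and $v_2=u_0$. By Lemma~\ref{sources} and \eqref{apriori}, the last bracket is $O(\ep)$ in $Y^{\sigma^*}\subset Y^\sigma$. Proposition~\ref{linear} gives
\[
\norm w_{Z^\sigma}\lesssim\norm{w(0)}_{E^\sigma}+\ep\hbar^2 .
\]
This is \eqref{main} for finite $t$, and the case $t=\infty$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(i) in the setting of Theorem~\ref{thm1}]
For $1\le j<n$, define $u_j=\wh{g_j}$ by
\begin{equation}\label{correctors}
\p_tu_j=\sum_{i+a=j}L_i[V_{u_a}]+\sum_{i+a+b=j}N_i[V_{u_a},u_b],\qquad u_j(0)=0 .
\end{equation}
For $1\le j\le n$, set $w_j=\hbar^{-2j}\big(u^\hbar-\sum_{a<j}\hbar^{2a}u_a\big)$. Expand first $S_\hbar$, then the second argument of $N_i$, and then the first. This gives $w_j(0)=0$ and
\begin{equation}\label{remainders}
\p_tw_j=\sum_{i<j}\big(L_i[V_{w_{j-i}}]+N_i[V_{u^\hbar},w_{j-i}]\big)+\sum_{i+b<j}N_i[V_{w_{j-i-b}},u_b]+L_j^\hbar[V_{u^\hbar}]+N_j^\hbar[V_{u^\hbar},u^\hbar].
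\end{equation}
Let $r_j=\sigma^*+3(n-j)$. It is shown by induction on $j$ that $u_j$ exists, and that $u_j$ and $w_j$ are $O(\ep)$ in $Z^{r_j}$.

The terms of \eqref{correctors} that contain $u_j$ form the operator in \eqref{LL} with $v_1=v_2=u_0$. The terms of \eqref{remainders} that contain $w_j$ form that operator with $v_1=u^\hbar$ and $v_2=u_0$. Assign the index $0$ to $u^\hbar$. In every other term involving $L_i$ or $N_i$, each argument has index at most $j-\max\{i,1\}$. It therefore has at least $3\max\{i,1\}\ge2i+1$ derivatives more than $r_j$, and the term is $O(\ep)$ in $Y^{r_j}$ by \eqref{S3}. The last two terms of \eqref{remainders} obey the same bound by Lemma~\ref{sources} and \eqref{apriori}. Proposition~\ref{linear} closes the induction.

For $j<n$ one has $\p_tu_j\in Y^{\sigma^*}$, so $u_j\in C([0,\infty];E^\sigma)$ by \eqref{free}. The bound on $w_n$ is the claimed estimate.
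\end{proof}

\section{Localised data and dimension two}\label{sec6}
Now let $d\ge2$. When $d=2$, \eqref{omega} fails and \eqref{Rbound} grows like $\theta^{1/2}$. The top norm is therefore allowed to grow, while a lower norm, taken uniformly in $k$, stays bounded. It suffices to prove Lemma~\ref{sources} and Proposition~\ref{prescribed} in the new spaces.

\subsection{Function spaces}
For $s\ge s_0+d$, put $\bar s=s+7d+15$ and $\norm u_{P^s}=\norm{A^sDu}_{L^\infty_kL^2_\eta}$. Note that $\norm u_{E^{s-d}}\lesssim\norm u_{P^s}$. Data are measured in $P^s\cap E^{\bar s}$. In this section $L^2$ without a subscript means $L^2_{t,k,\eta}$, and the remaining norms are redefined as
\begin{align*}
\norm V_{X^s}&=\norm{|k|^{1/2}B^s\wt V}_{L^\infty_kL^2_t}+\big\|\theta^{-1/2}|V|_{\bar s}\big\|_{L^2_t},\\
\norm u_{Z^s}&=\norm u_{L^\infty_tP^s}+\norm{\theta^{-1}u}_{L^\infty_tE^{\bar s}}+\norm{\theta^{-3/2}u}_{L^2_tE^{\bar s}}+\norm{\rho_u}_{X^s},\\
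\norm F_{Y^s}&=\norm{A^sDF}_{\cY_0}+\norm{A^{\bar s}DF}_{\cY_1}.
\end{align*}
Here, with infima over all decompositions $F=F_1+F_2$,
\begin{align*}
\norm F_{\cY_0}&=\inf\Big(\norm{F_1}_{L^1_tL^\infty_kL^2_\eta}+\norm{q^{-1/2}F_2}_{L^\infty_kL^2_{t,\eta}}\Big),\\
\norm F_{\cY_1}&=\inf\Big(\norm{\theta^{1/2}F_1}_{L^2}+\norm{\theta^{-1}\jb yq^{-1/2}F_2}_{L^2}+\Big\|\theta^{-1/2}|k|^{1/2}\one_{|\zeta|\le1}\int_0^t|F_2|\,dt_1\Big\|_{L^2}\Big).
\end{align*}
Pointwise majorants again suffice for these norms.

An inequality between squared $L^2(0,T)$ norms that holds for every $T$ also holds on $(0,\infty)$ with the weight $\theta^{-1}$. To see this, multiply it by $(1+T)^{-2}$ and integrate in $T$. In particular, Lemma~\ref{volterra} shows that $1+\cK*$ has a bounded inverse on $X^s$.

\subsection{Estimates for the linear and nonlinear operators}

\begin{lemma}\label{sourcesloc}
The bounds \eqref{S1} and \eqref{S3}, and the bounds for $L_i^\hbar,N_i^\hbar$ in Lemma~\ref{sources}, hold in these spaces with $\sigma=\sigma^*=s$. In addition,
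\begin{equation}\label{S4}
\omega_{V_v}\lesssim\theta^{-2}\norm v_{Z^s},\qquad\norm{N[V_v,u]}_{L^1_tP^s}+\norm{\cC^{\bar s}[V_v,u]}_{\cY_1}\lesssim\norm v_{Z^s}\norm u_{Z^s}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: linear terms.}
These are placed in $F_2$. The $\cY_0$ norm and the second term of the $\cY_1$ norm are bounded by \eqref{Lbound}. By \eqref{free} on $(0,T)$ and the observation above, the third term of the $\cY_1$ norm is $\lesssim\norm{\theta^{-1/2}q^{-1/2}F_2}_{L^2}$, which is also bounded by \eqref{Lbound}.

For the bilinear terms, let $V=V_v$ and $U=|Du|$, and normalise $\norm v_{Z^s}=\norm u_{Z^s}=1$. By \eqref{trace} and \eqref{el2},
\begin{equation}\label{Vloc}
B^s\wt V\lesssim1,\qquad\norm{B^{\bar s}\wt V}_{L^2_k}\lesssim\theta,\qquad\omega_V\lesssim\theta^{-d}\le\theta^{-2}.
\end{equation}

\emph{Step 2: the low norm.}
For $r\ge0$, the bounds $A\lesssim BA'$ and $\jb\zeta\le\theta A'$ give
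\[
\norm{A^r\sN[V,U](t,k,\cdot)}_{L^2_\eta}\lesssim\theta\int|\ell|B^r\wt V\,\norm{A^{r+1}U(t,k-\ell,\cdot)}_{L^2_\eta}\,d\ell .
\]
For $r=s-d-2$, the right-hand side is $O(\theta^{-2})$ by \eqref{Vloc} and \eqref{el2}. For $r=\bar s-1$, it is $O(\theta^2)$ by $\theta|\ell|\lesssim B$ and the Cauchy--Schwarz inequality in $\ell$. Since $s=\frac78(s-d-2)+\frac18(\bar s-1)$, H\"older's inequality yields
\[
\norm{A^s\sN[V,U]}_{L^\infty_kL^2_\eta}\lesssim\theta^{-3/2},
\]
which is integrable in time.

\emph{Step 3: the high norm.}
By \eqref{Tbound} and \eqref{Vloc},
\[
\norm{\theta^{1/2}\sT[V,A^{\bar s}U]}_{L^2}\lesssim\norm{\theta^{-3/2}A^{\bar s}U}_{L^2}\lesssim1.
\]
Let $F_2=\sR[B^{\bar s}V,U]$. Since $\norm{A^{s_0}U}\lesssim\norm u_{P^s}$, \eqref{Rbound} gives
\[
\norm{\theta^{-1}\jb yq^{-1/2}F_2}_{L^2}\lesssim\big\|\theta^{-1/2}|V|_{\bar s}\big\|_{L^2_t}\lesssim1.
\]
It remains to bound the third term of the $\cY_1$ norm. Put $\theta_1=1+t_1$ and $\Lambda=\jb{k-\ell,kt-\ell t_1}$. The $L^2$ norm of $U(t_1,k-\ell,\cdot)$ on the unit ball centred at $kt-\ell t_1$ is $O(\Lambda^{-s})$. By Minkowski's inequality,
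\[
\theta^{-1/2}|k|^{1/2}\Big\|\one_{|\zeta|\le1}\int_0^tF_2\,dt_1\Big\|_{L^2_\eta}\lesssim\int_0^t\!\!\int\mathcal H\,f(t_1,\ell)\,d\ell\,dt_1,
\]
where $f=\theta_1^{-1/2}|\ell|^{1/2}B^{\bar s}\wt V(t_1,\ell)$ is bounded in $L^2_{t_1,\ell}$ and
\[
\mathcal H=(\theta_1/\theta)^{1/2}|k|^{1/2}|\ell|^{1/2}\jb{k(t-t_1)}\Lambda^{-s}.
\]
Introduce $p=k\theta$, $p_1=\ell\theta_1$, $\tau=1/\theta$ and $\tau_1=1/\theta_1$. Then $k(t-t_1)/\theta_1=p(\tau_1-\tau)$. Applied at the point $(t_1,k,kt)$, \eqref{el1} gives
\[
\jb{k(t-t_1)}\le\theta_1\Lambda,\qquad\jb{p(\tau_1-\tau)}\le\Lambda,\qquad\jb{p-p_1}\lesssim\Lambda.
\]
Since $\theta_1\le\theta$ and $s\ge d+5$,
\[
\mathcal H\lesssim|p|^{1/2}|p_1|^{1/2}\Lambda^{1-s}\lesssim\jb p\jb{p-p_1}^{-d-1}\jb{p(\tau_1-\tau)}^{-2}.
\]
Now $dk\,dt=\theta^{2-d}dp\,d\tau\le dp\,d\tau$, and likewise $d\ell\,dt_1\le dp_1\,d\tau_1$. The variables $\tau,\tau_1$ range over $(0,1]$, and the integral of $\jb{p(\tau_1-\tau)}^{-2}$ in either of them is $O(\jb p^{-1})$. Thus $\mathcal H$ has bounded integrals in $(t,k)$ and in $(t_1,\ell)$. Schur's test gives the required bound.

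Together with \eqref{leibniz} and \eqref{split}, Steps 2 and 3 prove \eqref{S4}. They involve $v$ and $u$ only through the majorants $\wt V$ and $U$. They therefore apply to the right-hand sides of \eqref{split} and \eqref{taylor}, with the extra powers of $A$ and $B$ that appear there. This proves the remaining bounds.
\end{proof}

\subsection{The linearised problem and the conclusion}

\begin{proposition}\label{prescribedloc}
Proposition~\ref{prescribed} holds in the spaces of this section, with $\sigma=\sigma^*=s$ and with $u_\ini$ measured in $P^s\cap E^{\bar s}$.
\end{proposition}

\begin{proof}
Step 1 of that proof is unchanged, with the first bound in \eqref{S4} in place of \eqref{omega}. For the truncated problem the low norms are finite on bounded intervals, by \eqref{free} and the case $r=\bar s-1$ in Step 2 above. Let
\[
\Gamma=\norm{u_\ini}_{P^s\cap E^{\bar s}}+\norm\Phi_{X^s}+\norm F_{Y^s}+\ep\norm u_{Z^s}.
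\]
For the low norms, treat $N[V_v,u]$ as a source by \eqref{S4}. Take the $L^2_\eta$ norm of \eqref{free} at fixed $k$, and use \eqref{trace}. This gives
\begin{equation}\label{low}
\norm u_{L^\infty_tP^s}+\norm{|k|^{1/2}B^s\wt{\rho_u}}_{L^\infty_kL^2_t}\lesssim\Gamma .
\end{equation}

For the high norms, let $G=A^{\bar s}Du$. By Lemma~\ref{sourcesloc}, $\p_tG=N[V_v,G]+F_1+F_2$, where the three quantities in the definition of $\cY_1$ are $O(\Gamma)$. Multiply \eqref{E1} by $\theta^{-2}$ and integrate. The derivative of the weight produces $\int\theta^{-3}\norm G^2dt$ on the left, and this absorbs the term with $\omega_{V_v}\lesssim\ep\theta^{-2}$. The contribution of $F_1$ is at most $\norm{\theta^{-3/2}G}_{L^2}\norm{\theta^{-1/2}F_1}_{L^2}$. By Fubini's theorem, the second part of $\cN$ contributes $O(\norm{\theta^{-1}\jb yq^{-1/2}F_2}_{L^2}^2)$ to $\int\theta^{-3}\cN^2dt$. Hence
\begin{equation}\label{high}
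\sup_t\theta^{-1}\norm{G(t)}+\norm{\theta^{-3/2}\cN}_{L^2_t}\lesssim\Gamma .
\end{equation}
Next multiply \eqref{E2} by $\theta^{-1}$ and integrate, which gives
\begin{equation}\label{Jloc}
\norm{\theta^{-1/2}q^{1/2}J}_{L^2}^2\lesssim\norm{G(0)}^2+\ep\norm{\theta^{-3/2}\cN}_{L^2_t}^2+\norm{\theta^{-3/2}\cN}_{L^2_t}\norm{\theta^{1/2}F_1}_{L^2}\lesssim\Gamma^2.
\end{equation}
Since $G=J+H$, the bounds \eqref{density} and \eqref{Jloc}, together with the third term of the $\cY_1$ norm, show that $\|\theta^{-1/2}|\rho_u|_{\bar s}\|_{L^2_t}\lesssim\Gamma$. With \eqref{low} and \eqref{high}, this gives $\norm u_{Z^s}\lesssim\Gamma$, and \eqref{P1} follows for small $\ep$.

Finally, let $u_\ini=0$, $F=0$ and $\norm\Phi_{X^s}=1$. Then $\p_t(u-u_\Phi)=N[V_v,u]$, so the low norm of $\rho_u-\rho_{u_\Phi}$ is $O(\ep)$, as in \eqref{low}. For the high norm, use \eqref{S4} to write $\cC^{\bar s}[V_v,u]=\cC_1+\cC_2$ with the three quantities in $\cY_1$ of size $O(\ep)$. Take $F_1=\cC_1$ and $F_2=A^{\bar s}DL[\Phi]+\cC_2$. The middle expression in \eqref{Jloc} is then $O(\ep)$. Identity \eqref{subtract}, with $\sigma=\bar s$, and \eqref{density} give \eqref{P2}.
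\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}, and of Theorem~\ref{thm3}(i) in its setting]
The proofs of Proposition~\ref{linear} and of Section~\ref{sec5} use the spaces only through the invertibility of $1+\cK*$, the bounds \eqref{S1} and \eqref{S3} with their versions for $L_i^\hbar,N_i^\hbar$, Proposition~\ref{prescribed}, and \eqref{compare}. All of these are now available for indices at least $s_0+d$.

One step changes, namely the existence of limits. If $\p_tu\in Y^r$, then \eqref{free} shows that $A^rDu(\cdot,k,\cdot)$ belongs to $C([0,\infty];L^2_\eta)$ for almost every $k$, with a bound uniform in $k$. Dominated convergence in $k$ then gives $u\in C([0,\infty];E^{r-d})$.

Take $s=\sigma^*+d$ and $\sigma_0=s+3n+6M+8d+15$. Data in $\cP^{\sigma_0}$ belong to the classical data space of index $s+3n+6M$. Section~\ref{sec5} therefore applies with $s$ in place of both $\sigma$ and $\sigma^*$, and yields its estimates in $Z_0^s$. That norm controls the $L^\infty_tE_0^\sigma$ norm and, by \eqref{trace}, the supremum of $B^\sigma|\rho_u|$. The theorems follow.
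\end{proof}

\section{Optimality of the rate}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
By part (i), it suffices to show that $u_1(\infty)\ne0$. In the localised setting, $\sigma^*$ below stands for the index $s$ chosen at the end of Section~\ref{sec6}.

\emph{Step 1: reduction to the linearised equations.}
Use Proposition~\ref{linear} with $v_1=v_2=0$ to define $f_0$ and $f_1$ by
\[
\p_tf_0=L_0[V_{f_0}],\quad f_0(0)=\wh\varphi,\qquad\qquad\p_tf_1=L_0[V_{f_1}]+L_1[V_{f_0}],\quad f_1(0)=0 .
\]
The functions $u_0$ and $u_1$ are $O(|\alpha|)$ in $Z^{\sigma^*+6}$ and $Z^{\sigma^*+3}$ respectively. Treat all bilinear terms in \eqref{eq} and \eqref{correctors} as sources. Then \eqref{S3} and Proposition~\ref{linear} give $u_0-\alpha f_0=O(\alpha^2)$ in $Z^{\sigma^*+5}$, and next $u_1-\alpha f_1=O(\alpha^2)$ in $Z^{\sigma^*}$. It is therefore enough to prove that $f_1(\infty)\ne0$.

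\emph{Step 2: a convolution identity.}
Suppose that $f_1(\infty)=0$. Let $\Phi_j=V_{f_j}(\cdot,k)$, extended by zero to negative times. For almost every $k$, these functions are in $L^2(\R)$ and
\begin{equation}\label{vanish}
\int_0^\infty\big(L_0[\Phi_1]+L_1[\Phi_0]\big)(t,k,\eta)\,dt=0\qquad\text{for every }\eta,
\end{equation}
because the integral is continuous in $\eta$. By \eqref{response}, $\Phi_0+\cK*\Phi_0=\wh K(k)\wh\varphi(k,kt)$ for $t>0$. The right-hand side is continuous in $t$. By the hypothesis on $\varphi$, it is non-zero at $t=0$ for a set of $k$ of positive measure. Fix such a $k\ne0$ for which \eqref{vanish} holds; then $\Phi_0\not\equiv0$.

For $\tau\in\R$, set
\[
a(\tau)=|k|^2\tau\,\wh\mu(k\tau),\qquad b(\tau)=\tfrac1{24}|k|^4\tau^2a(\tau),\qquad\cK_1=\wh K(k)\one_{\tau>0}\,b.
\]
These functions are integrable and bounded, and $\cK=\wh K(k)\one_{\tau>0}\,a$. Since $c_1=-1/24$, \eqref{vanish} at $\eta=k\tau$ and the equation for $f_1$ read
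\[
a*\Phi_1=b*\Phi_0,\qquad\Phi_1+\cK*\Phi_1=\cK_1*\Phi_0 .
\]
Eliminating $\Phi_1$ gives $(b+\cK*b-\cK_1*a)*\Phi_0=0$. The Fourier transform of a non-zero $L^2$ function supported on a half-line is non-zero almost everywhere, being the boundary value of a function in the Hardy space. Hence
\begin{equation}\label{identity}
b+\cK*b=\cK_1*a\qquad\text{on }\R .
\end{equation}

\emph{Step 3: causality.}
Constants in this step may depend on $k$. Both kernels in \eqref{identity} are supported in $\tau\ge0$, and the inverse in Lemma~\ref{volterra} is causal. Therefore, for $R>0$,
\[
\norm b_{L^2(-\infty,-R)}\lesssim\norm a_{L^2(-\infty,-R)}\lesssim R^{-2}\norm b_{L^2(-\infty,-R)}.
\]
Thus $a$ and $b$ vanish on $(-\infty,-R)$ for some $R$. On any interval $[-R,-\tau_0]$ with $\tau_0>0$ one has $|a|\lesssim|b|$, so \eqref{identity} gives $|b(\tau)|\lesssim\int_{-R}^\tau|b|$. By Gr\"onwall's inequality, $b=0$ on $(-\infty,0)$. Consequently $\wh\mu(k\tau)=0$ for all $\tau<0$, and by continuity $\int\mu=\wh\mu(0)=0$. This is impossible, since $\mu\ge0$ and $\mu\not\equiv0$.
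\end{proof}

\end{document}
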